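\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\TSP}{\mathrm{OPT}_{\mathrm{TSP}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\title{Exact Integrality Gaps of the Subtour LP for the\\ Metric Circulant Traveling Salesman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the integrality gap of the subtour LP on circulant instances of the Traveling Salesman Problem that satisfy the triangle inequality. It is exactly $3/2$ when costs may be asymmetric, and exactly $10/9$ when they are symmetric. Both upper bounds come from polynomial-time algorithms and hold over every finite abelian group. The second improves the factor $4/3$ of Gerace and Irving \cite{GI}. We also find both gaps for each number of cities $n$, up to an error that tends to zero; each is governed by a single divisor of $n$. Along the way we solve the subtour LP explicitly on all vertex-transitive instances, with no assumption of symmetry or of the triangle inequality.
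\end{abstract}

\section{Introduction}

An instance of the traveling salesman problem (TSP) is a set $V$ of $n\geq 3$ cities with a cost $c_{uv}\geq 0$ for each ordered pair of distinct cities. The task is to find a cheapest Hamiltonian cycle, or \emph{tour}. The instance is \emph{metric} if $c_{uw}\leq c_{uv}+c_{vw}$ for all distinct $u,v,w$, and \emph{symmetric} if $c_{uv}=c_{vu}$ for all distinct $u,v$. For us, ``metric'' does not imply ``symmetric''.

The standard lower bound on the optimal cost $\TSP$ is the value $\LP$ of the {\bf subtour LP} \cite{DFJ,HK}. With $\delta^+(S)$ and $\delta^-(S)$ denoting the arcs that leave and enter $S$, it reads
\begin{equation}\label{eq:LP}
\begin{array}{lll}
\min & \sum_{u\neq v} c_{uv}x_{uv} & \\
\text{subject to} & x(\delta^+(v))=x(\delta^-(v))=1, & v\in V,\\
& x(\delta^+(S))\geq 1, & \emptyset\neq S\subsetneq V,\\
& x\geq 0.
\end{array}
\end{equation}
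For symmetric costs this has the same value as the usual undirected formulation: add the weights of opposite arcs, or split each edge weight equally between them. The {\bf integrality gap} on a class of instances is the supremum of $\TSP/\LP$ over the members with $\LP>0$.

The gap on metric instances is a long-standing open problem. For symmetric costs it is at least $4/3$, which is conjectured to be the truth, and slightly less than $3/2$ (Wolsey \cite{Wol}; Karlin, Klein, and Oveis Gharan \cite{KKO}). For asymmetric costs it is at least $2$ (Charikar, Goemans, and Karloff \cite{CGK}) and at most a much larger constant (Svensson, Tarnawski, and V\'egh \cite{STV}; see \cite{Vyg,HY} for recent work). Exact values are scarce even for variants and special classes. A recent one is Li's value $3/2$ for the symmetric path problem \cite{Li}.

We study {\bf circulant} instances, in which $V=\Z_n$ and $c_{uv}$ depends only on $v-u$. They go back to Garfinkel's problem of minimizing wallpaper waste \cite{Gar}. Bach, Luby, and Goldwasser (see \cite{GLS}) showed how to find a cheapest Hamiltonian path in any circulant instance. For symmetric circulant instances, Van der Veen, Van Dal, and Sierksma \cite{VDV} derived a combinatorial lower bound on $\TSP$, and Gerace and Greco \cite{GG} gave a $2$-approximation algorithm. De Klerk and Dobre \cite{KD} proved that $\LP$ is at least the combinatorial bound. Gutekunst and Williamson \cite{GW} proved that the two are equal, and that the gap on symmetric circulant instances is $2$.

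The instances with ratio near $2$ are not metric, so this leaves the metric case open. For symmetric metric circulant instances, Gerace and Irving \cite{GI} gave a $4/3$-approximation algorithm. The closest work to ours is that of Beal, Bouabida, Gutekunst, and Rustad \cite{BBGR}, who improved this factor for shortest-path metrics generated by two stripes. Their factor, which we quote from memory, is also $10/9$. We know of no earlier determination of the gap in either metric case.

We prove two main results. The gap on metric circulant instances is exactly $3/2$, and the gap on symmetric metric circulant instances is exactly $10/9$. The picture for circulant TSP is therefore as follows.
\begin{center}
\begin{tabular}{l|cc}
 & symmetric & not necessarily symmetric\\ \hline
metric & $10/9$ (Theorem \ref{thm:sym}) & $3/2$ (Theorem \ref{thm:asym})\\
not necessarily metric & $2$ \cite{GW} & unbounded (Remark \ref{rem:inf})
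\end{tabular}
\end{center}

Section \ref{sec:back} fixes notation and recalls the construction of cheap Hamiltonian paths. Section \ref{sec:LP} computes $\LP$ on all vertex-transitive instances. Sections \ref{sec:asym} and \ref{sec:sym} prove the two main results, including their dependence on $n$. Section \ref{sec:conc} lists some open questions.

\section{Metric Circulant TSP: Notation and Background}\label{sec:back}

Our upper bounds do not need the group to be cyclic. An {\bf abelian instance} consists of an abelian group $G$ of order $n$ and a function $c:G\to\mathbb{R}_{\geq0}$ with $c(0)=0$. The cities are the elements of $G$, and $c_{uv}=c(v-u)$. We call $v-u$ the {\bf step} of the arc $(u,v)$. The instance is metric when $c(s+t)\leq c(s)+c(t)$ for all $s,t$, and symmetric when $c(-s)=c(s)$ for all $s$.

\begin{definition}\label{def:chain}
A {\bf greedy chain} $\{0\}=H_0<H_1<\cdots<H_\ell=G$ is built by choosing a cheapest element $s_i\notin H_{i-1}$ and setting $H_i=H_{i-1}+\langle s_i\rangle$, until $G$ is reached. We write
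\[
c_i=c(s_i),\qquad r_i=[H_i:H_{i-1}]\geq 2,\qquad g_i=[G:H_i].
\]
\end{definition}

We fix one greedy chain, breaking ties arbitrarily. Clearly $c_1\leq\cdots\leq c_\ell$. Define $W_0=0$ and
\begin{equation}\label{eq:W}
W_i=r_iW_{i-1}+(r_i-1)c_i,\qquad\text{so that}\qquad W_i+c_i=r_i(W_{i-1}+c_i).
\end{equation}
Multiplying by $g_i$ gives $g_iW_i=g_{i-1}W_{i-1}+(g_{i-1}-g_i)c_i$, and hence
\begin{equation}\label{eq:Wl}
W_\ell=\sum_{i=1}^{\ell}(g_{i-1}-g_i)c_i.
\end{equation}

\begin{proposition}[Bach, Luby, and Goldwasser; see \cite{GLS}]\label{prop:path}
For $0\leq i\leq \ell$ there is a Hamiltonian path $P_i$ on $H_i$ that starts at $0$, has cost $W_i$, and uses only the steps $s_1,\ldots,s_i$. If $i\geq1$, it uses the step $s_i$ and ends in $H_{i-1}+(r_i-1)s_i$.
\end{proposition}

\begin{proof}
The path $P_0$ is a single vertex. To get $P_i$, follow the steps of $P_{i-1}$ a total of $r_i$ times, with one step $s_i$ between consecutive repetitions. From any starting point, the steps of $P_{i-1}$ traverse the coset of $H_{i-1}$ containing that point. The repetitions thus traverse $H_{i-1}+js_i$ for $j=0,\ldots,r_i-1$, and these cosets partition $H_i$.
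\end{proof}

The cost of closing these paths will be measured by
\[
D_i=\max_{h\in H_i}c(h).
\]
Every $h\in H_i$ is the end of an initial segment of $P_i$. In a metric instance we therefore have
\begin{equation}\label{eq:D}
D_i\leq W_i.
\end{equation}

\section{The Subtour LP on Vertex-Transitive Instances}\label{sec:LP}

In this section we assume only that the costs are invariant under a transitive group $\Gamma$ of permutations of $V$. An arc {\bf crosses} a partition of $V$ if its ends lie in different parts. We will use two facts about a $\Gamma$-invariant partition: its parts have equal size, and in each $\Gamma$-orbit of arcs either all arcs cross it or none do.

Let $\cP_0$ be the partition into singletons. If $\cP_{i-1}$ has more than one part, choose a cheapest arc crossing it. Let $c_i$ be the cost of this arc and $A_i$ its orbit. Form $\cP_i$ by merging parts of $\cP_{i-1}$ that are joined by arcs of $A_i$. Each $\cP_i$ is invariant, and the process ends with $\cP_\ell=\{V\}$. Let $g_i$ be the number of parts of $\cP_i$. For an abelian instance with $\Gamma$ the group of translations, we may take $\cP_i$ to consist of the cosets of $H_i$, so the notation agrees with Definition \ref{def:chain}. Put
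\[
m_i=g_{i-1}-g_i\quad(1\leq i<\ell),\qquad m_\ell=g_{\ell-1}=(g_{\ell-1}-g_\ell)+1.
\]

\begin{theorem}\label{thm:LP}
On a vertex-transitive instance,
\[
\LP=\sum_{i=1}^{\ell}m_ic_i.
\]
The vector $x^*$ that gives weight $m_i/|A_i|$ to each arc of $A_i$, for $1\leq i\leq\ell$, and weight $0$ to all other arcs is optimal.
\end{theorem}

For symmetric circulant instances, the inequality ``$\geq$'' is due to de Klerk and Dobre \cite{KD}, and the solution $x^*$ and its feasibility are due to Gutekunst and Williamson \cite{GW}. Lemma \ref{lem:lower} gives the inequality in general. For feasibility, we bound the weight crossing an invariant partition in Lemma \ref{lem:part}. We then reduce to that case by the classical atom argument of Mader \cite{Mad} and Watkins \cite{Wat}.

\begin{lemma}\label{lem:lower}
Every feasible solution $x$ of (\ref{eq:LP}) costs at least $\sum_i m_ic_i$.
\end{lemma}

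\begin{proof}
Set $c_0=0$, so $c_0\leq c_1\leq\cdots\leq c_\ell$. Any arc crosses exactly the partitions $\cP_0,\ldots,\cP_{j-1}$ for some $j\geq1$, and it then costs at least $c_j=\sum_{i\leq j}(c_i-c_{i-1})$. For $i\leq\ell$, the subtour constraints for the parts of $\cP_{i-1}$ show that the arcs crossing $\cP_{i-1}$ have total weight at least $g_{i-1}$. So $x$ costs at least
\[
\sum_{i=1}^{\ell}g_{i-1}(c_i-c_{i-1})=\sum_{i=1}^\ell m_ic_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:part}
Let $\cQ$ be an invariant partition with $h\geq2$ parts. The arcs crossing $\cQ$ have total $x^*$-weight at least $h$.
\end{lemma}

\begin{proof}
Let $I$ be the set of indices $i$ for which the arcs of $A_i$ cross $\cQ$. We must show that $\sum_{i\in I}m_i\geq h$.

Let $\cQ_i$ be the finest common coarsening of $\cQ$ and $\cP_i$. It is invariant. Let $h_i$ be its number of parts, so $h_0=h$ and $h_\ell=1$. If $i\notin I$ then $\cQ_i=\cQ_{i-1}$, and therefore
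\[
\sum_{i\in I}(h_{i-1}-h_i)=h-1.
\]
We can pass from $\cP_{i-1}$ to $\cP_i$ by $g_{i-1}-g_i$ merges of two parts. Each merge reduces the number of parts of the common coarsening with $\cQ$ by at most one. Hence $h_{i-1}-h_i\leq g_{i-1}-g_i\leq m_i$ for every $i$. It remains to find one $j\in I$ with $m_j\geq h_{j-1}-h_j+1$.

If $\ell\in I$, take $j=\ell$. Otherwise let $j$ be the least index with $h_j=1$. Then $j\in I$, so $j<\ell$. An arc of $A_\ell$ crosses $\cP_{j-1}$ but not $\cQ$, so $\cQ_{j-1}$ is strictly coarser than $\cP_{j-1}$. Since invariant partitions have parts of equal size, both $h_{j-1}$ and $g_j$ are at most $g_{j-1}/2$. Thus
\[
m_j=g_{j-1}-g_j\geq h_{j-1}=h_{j-1}-h_j+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:LP})]
The vector $x^*$ costs $\sum_i m_ic_i$, so by Lemma \ref{lem:lower} we need only show that it is feasible. It is $\Gamma$-invariant and has total weight $\sum_i m_i=g_0=n$. Hence it satisfies the degree constraints.

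It follows that $f(S):=x^*(\delta^+(S))$ is half the weight of the arcs with exactly one end in $S$. Like every undirected cut function, $f$ satisfies
\begin{equation}\label{eq:posi}
f(S\setminus S')+f(S'\setminus S)\leq f(S)+f(S').
\end{equation}
Among the nonempty proper subsets of $V$ that minimize $f$, choose a smallest one, $S$. Suppose an image $S'\neq S$ of $S$ under $\Gamma$ meets $S$. Both $S\setminus S'$ and $S'\setminus S$ are then nonempty, and (\ref{eq:posi}) makes $S\setminus S'$ a smaller minimizer. This is impossible, so the images of $S$ form an invariant partition with some number $h\geq2$ of parts. The weight crossing this partition is $hf(S)$. Lemma \ref{lem:part} gives $f(S)\geq1$.
\end{proof}

Combining the theorem with (\ref{eq:W}) and (\ref{eq:Wl}) gives the form that we use below.

\begin{corollary}\label{cor:LP}
On an abelian instance, $\LP=W_\ell+c_\ell=r_\ell(W_{\ell-1}+c_\ell)$.
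\end{corollary}

\section{The Integrality Gap for Asymmetric Costs}\label{sec:asym}

We now prove our first main result.

\begin{theorem}\label{thm:asym}
Let $p$ be the smallest prime dividing $n$. On every metric abelian instance with $n$ cities, a tour of cost at most
\[
\left(1+\frac1p-\frac1n\right)\LP
\]
can be found in polynomial time. Some metric circulant instance with $n$ cities has
\[
\frac{\TSP}{\LP}\geq\left(1+\frac1p\right)\frac{n}{n+1}.
\]
In particular, the integrality gap on metric circulant instances is exactly $3/2$.
\end{theorem}

The two bounds differ by less than $1/(pn)$. The algorithm joins the ends of $P_\ell$. The closing arc can be paid for by one step $s_\ell$ and a move inside a single coset of $H_{\ell-1}$, whereas the LP pays for traversing all $r_\ell$ cosets.

\begin{lemma}\label{lem:close}
In a metric abelian instance, let $1\leq i\leq\ell$. Adding to $P_i$ the arc from its last vertex to $0$ gives a cycle through $H_i$ of cost at most $W_i+c_i+D_{i-1}$.
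\end{lemma}

\begin{proof}
The last vertex lies in $H_{i-1}+(r_i-1)s_i$, and $r_is_i\in H_{i-1}$. The closing step is therefore $s_i+h$ for some $h\in H_{i-1}$. It costs at most $c_i+D_{i-1}$.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:asym})]
By Lemma \ref{lem:close}, Corollary \ref{cor:LP}, and (\ref{eq:D}), closing $P_\ell$ gives a tour of cost at most $\LP+W_{\ell-1}$. Let $r=|H_{\ell-1}|=n/r_\ell$. The path $P_{\ell-1}$ has $r-1$ arcs, each of cost at most $c_\ell$. So $W_{\ell-1}\leq(r-1)c_\ell$, which gives
\[
W_{\ell-1}\leq\frac{r-1}{r}\,(W_{\ell-1}+c_\ell)=\left(\frac1{r_\ell}-\frac1n\right)\LP .
\]
Since $r_\ell\geq2$ divides $n$, we have $r_\ell\geq p$. This proves the upper bound.

If $n=p$, the claimed lower bound is $1$. So let $n\geq2p$, and define costs on $\Z_n$ by
\[
c(t)=\min\{\,ap+b(p+1)\;:\;a,b\in\Z_{\geq0},\ ap+b(p+1)\equiv t \pmod n\,\}.
\]
This instance is metric. Every nonzero step costs at least $p$, and $c(p)=p$. Every step outside $p\Z_n$ costs at least $p+1$, and $c(p+1)=p+1$. Hence $s_1=p$ and $s_2=p+1$ give a greedy chain, with $W_1=n-p$ and $r_2=p$. By Corollary \ref{cor:LP},
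\[
\LP=p\bigl((n-p)+(p+1)\bigr)=p(n+1).
\]
A tour has $n$ nonzero steps, at least one of which is outside $p\Z_n$, so it costs more than $pn$. Its steps sum to zero in $\Z_n$, and $c(t)\equiv t\pmod n$, so its cost is a multiple of $n$. Therefore $\TSP\geq(p+1)n$, as required.

The upper bound is always below $3/2$, and the lower bound tends to $3/2$ along even $n$.
\end{proof}

\begin{remark}\label{rem:inf}
Without the triangle inequality the gap is unbounded, for the well-known reason that connected circulant digraphs need not be Hamiltonian. On $\Z_6$, give the steps $2$ and $3$ cost $1$ and all other nonzero steps cost $M>1$. Then $\LP=6$. Six steps from $\{2,3\}$ sum to a multiple of $6$ only if they are all equal, and then they do not form a tour. So $\TSP>M$.
\end{remark}

\section{The Integrality Gap for Symmetric Costs}\label{sec:sym}

For an integer $N\geq3$, define
\[
\rho(N)=1+\frac{N-2}{N(2N-3)}=1+\left(2N+1+\frac{2}{N-2}\right)^{-1}.
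\]
The second expression shows that $\rho(N)$ decreases with $N$ and that $\rho(N)<1+\frac1{2N}$. The first values are $\rho(3)=10/9$, $\rho(4)=11/10$, and $\rho(5)=38/35$. Our second main result is the following.

\begin{theorem}\label{thm:sym}
Let $q$ be the smallest divisor of $n$ that is at least $3$. On every symmetric metric abelian instance with $n$ cities, a tour of cost at most $\rho(q)\LP$ can be found in polynomial time. Some symmetric metric circulant instance with $n$ cities has
\[
\frac{\TSP}{\LP}\geq\rho(q)-\frac{9q}{n}.
\]
The integrality gap on symmetric metric circulant instances is exactly $10/9$, and it is attained for $n=6$.
\end{theorem}

Every ratio is at least $1$, so this determines the gap for $n$ cities to within $\min\{9q/n,\,1/(2q)\}=O(n^{-1/2})$.

For the upper bound we compare two tours. The tour of Lemma \ref{lem:close} is good when $c_\ell$ is large. When $c_\ell$ is close to $c_{\ell-1}$, we instead go out and back through the cosets of $H_{\ell-1}$. That pattern is the one used in \cite{VDV,GG}. If the number of cosets is odd, it needs a special path in the last coset. The next lemma bounds the extra cost of this path \emph{jointly} with the closing cost of the first tour. This is what keeps losses from accumulating along the chain.

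\begin{lemma}\label{lem:joint}
In a symmetric metric abelian instance, let $1\leq i\leq\ell$. We can construct a Hamiltonian path $R_i$ on $H_i$ whose ends differ by $s_i$ and whose cost is at most $W_i+\varepsilon_i$, where $\varepsilon_i\geq0$ and
\[
2D_i+\varepsilon_i\leq W_i+c_i.
\]
\end{lemma}

\begin{proof}
Each element of $H_i$ has the form $ks_i+h$ with $|k|\leq r_i/2$ and $h\in H_{i-1}$. Symmetry, the triangle inequality, and (\ref{eq:D}) give
\begin{equation}\label{eq:2D}
2D_i\leq r_ic_i+2W_{i-1}.
\end{equation}

\noindent{\bf Case 1: $r_i=2$.} Follow $P_{i-1}$, take the step $s_i$, and follow the translate $P_{i-1}+s_i$ backwards. This is a Hamiltonian path on $H_i$ from $0$ to $s_i$, of cost $2W_{i-1}+c_i=W_i$. Take $\varepsilon_i=0$.

\noindent{\bf Case 2: $r_i\geq3$.} Delete one arc with step $s_i$ from the cycle of Lemma \ref{lem:close}. The remaining path costs at most $W_i+D_{i-1}\leq W_i+W_{i-1}$. Take $\varepsilon_i=W_{i-1}$.

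In both cases $\varepsilon_i\leq(r_i-2)W_{i-1}$. Adding this to (\ref{eq:2D}) and using (\ref{eq:W}) gives
\[
2D_i+\varepsilon_i\leq r_i(W_{i-1}+c_i)=W_i+c_i.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ladder}
In a symmetric metric abelian instance with $\ell\geq2$, we can construct a tour of cost at most
\[
\LP+(r_\ell-2)(c_\ell-c_{\ell-1})+\varepsilon_{\ell-1}.
\]
If $r_\ell$ is even, the term $\varepsilon_{\ell-1}$ can be omitted.
\end{lemma}

\begin{proof}
We treat edges as undirected. Write $N=r_\ell$, $s=s_\ell$, $H=H_{\ell-1}$, and $P=P_{\ell-1}$. Let $P$ run from $y$ to $z$, and let $(u,v)$ be an arc of $P$ with step $s_{\ell-1}$. Deleting it leaves a path $P'$ from $y$ to $u$ and a path $P''$ from $v$ to $z$. Either may be a single vertex. Let $R$ be a translate of $R_{\ell-1}$ with ends $u$ and $v$. Take the following paths and edges.
\begin{enumerate}
\item In the coset $H$, take $P$.
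\item In $H+js$, for $1\leq j\leq N-2$, take $P'+js$ and $P''+js$.
\item In $H+(N-1)s$, take $P+(N-1)s$ if $N$ is even, and $R+(N-1)s$ if $N$ is odd.
\item For $0\leq j\leq N-2$, take the two edges $\{w+js,\,w+(j+1)s\}$, where $w\in\{y,z\}$ if $j$ is even and $w\in\{u,v\}$ if $j$ is odd.
\end{enumerate}
The edges in item 4 with $w\in\{y,u\}$ link the translates of $P'$ into one path from $y$ to an end of the path in item 3. Those with $w\in\{z,v\}$ link the translates of $P''$ into a disjoint path from $z$ to its other end. So we have a tour. Its cost is at most
\begin{align*}
&NW_{\ell-1}-(N-2)c_{\ell-1}+2(N-1)c_\ell+\varepsilon_{\ell-1}\\
&\qquad=N(W_{\ell-1}+c_\ell)+(N-2)(c_\ell-c_{\ell-1})+\varepsilon_{\ell-1},
\end{align*}
where $\varepsilon_{\ell-1}$ is needed only if $R$ is used. Now apply Corollary \ref{cor:LP}.
\end{proof}

\begin{proposition}\label{prop:upper}
In a symmetric metric abelian instance, we can construct a tour of cost $\LP$ if $\ell=1$ or $r_\ell=2$, and a tour of cost at most $\rho(r_\ell)\LP$ otherwise.
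\end{proposition}

\begin{proof}
If $\ell=1$, use Lemma \ref{lem:close} and $D_0=0$. If $\ell\geq2$ and $r_\ell=2$, use Lemma \ref{lem:ladder}. Otherwise put $N=r_\ell\geq3$, and let $\LP+E$ be the cost of the cheaper of the tours from these two lemmas. Then
\[
E\leq D_{\ell-1}\qquad\text{and}\qquad E\leq(N-2)(c_\ell-c_{\ell-1})+\varepsilon_{\ell-1}.
\]
Add $2(N-2)$ times the first inequality to the second. Since $N-2\geq1$ and $\varepsilon_{\ell-1}\geq0$,
\begin{align*}
(2N-3)E&\leq(N-2)\bigl(2D_{\ell-1}+\varepsilon_{\ell-1}+c_\ell-c_{\ell-1}\bigr)\\
&\leq(N-2)(W_{\ell-1}+c_\ell) &&\text{by Lemma \ref{lem:joint}}\\
&=\frac{N-2}{N}\,\LP &&\text{by Corollary \ref{cor:LP}.}
\end{align*}
Thus $\LP+E\leq\rho(N)\LP$.
\end{proof}

We next show that each value $\rho(N)$ is asymptotically tight. The instances consist of $N$ long cycles of cheap edges. Passing once through all of them along expensive edges returns us to the first cycle about half a turn from where we began.

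\begin{proposition}\label{prop:lower}
If $N\geq3$ divides $n$, some symmetric metric circulant instance with $n$ cities has $\TSP/\LP\geq\rho(N)-9N/n$.
\end{proposition}

\begin{proof}
Put $r=n/N$. If $r\leq18N$, then $9N/n\geq 1/(2N)$ and the claimed bound is below $1$. So assume $r>18N$. Choose an integer $k\equiv1\pmod N$ with $r/2-N<k\leq r/2$, and set $\gamma=1+k/(N-2)$.

Let $X$ be the graph on $\Z_n$ with {\bf ring edges} $\{v,v+N\}$ of weight $1$ and {\bf cross edges} $\{v,v+k\}$ of weight $\gamma$. The ring edges form $N$ cycles of length $r$, one on each residue class modulo $N$. A cross edge traversed \emph{forwards}, from $v$ to $v+k$, increases the residue by one. Our instance is the shortest-path metric of $X$. The steps $s_1=N$ and $s_2=k$ give a greedy chain with $c_1=1$, $c_2=\gamma$, and $r_2=N$. By Corollary \ref{cor:LP},
\[
\LP=N(r-1+\gamma)=n+N(\gamma-1).
\]
Since $k\leq r/2$, it follows that
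\begin{equation}\label{eq:range}
n\leq\LP\leq\frac r2\cdot\frac{N(2N-3)}{N-2}.
\end{equation}

Expand an optimal tour into a closed walk $Y$ in $X$ of weight $\TSP$ that visits every vertex. Let $B$ be the number of times $Y$ traverses a cross edge. In any closed walk, the number of forward traversals minus the number of backward traversals equals $jN$ for an integer $j$, its {\bf winding number}. The net number of moves from residue $0$ to residue $1$ is also $j$.

\begin{claim}\label{cl:excess}
$\TSP\geq\LP+k-8N$.
\end{claim}

\noindent{\bf Case 1: $B\geq2N-2$.} The walk has at least $n$ steps. Its weight is thus at least $n+(2N-2)(\gamma-1)=\LP+k$.

\noindent{\bf Case 2: $B<2N-2$.} The running count of forward minus backward traversals takes at least $N$ values, because $Y$ visits every residue. If this count ended at zero, we would have $B\geq2N-2$. So $Y$ has nonzero winding number. As $B<2N$, the winding number is $\pm1$, and $B\geq N$.

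Call an edge of $X$ \emph{odd} or \emph{even} according to how many times $Y$ traverses it. Unused edges are even. Let $Z$ consist of the odd cross edges and the even ring edges. This is the symmetric difference of the set of odd edges and the set of ring edges, so every vertex has even degree in $Z$. Decompose $Z$ into cycles.

Since $Y$ has odd winding number, $Z$ has an odd number of edges between residues $0$ and $1$. Some cycle $C$ of the decomposition therefore has odd winding number. It has at most $B<2N$ cross edges, so we can orient it to have winding number $1$. Let $a$ be the number of its steps $+N$ minus the number of its steps $-N$. Because $C$ is closed, $aN+Nk\equiv0\pmod{Nr}$, that is, $a\equiv-k\pmod r$. As $k\leq r/2$, we get $|a|\geq k$. Hence $X$ has at least $k$ even ring edges.

Few of these edges are unused. Indeed, deleting $t\geq1$ unused edges from a ring leaves $t$ paths, and each must contain an end of a cross edge used by $Y$. So at most $2B<4N$ ring edges are unused in total. Odd ring edges are traversed at least once, and used even ring edges at least twice. Thus $Y$ makes at least $n+k-8N$ ring steps, and
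\[
\TSP\geq n+k-8N+N\gamma\geq\LP+k-8N.
\]
This proves Claim \ref{cl:excess}.

Finally, $k>r/2-N$, so the claim and (\ref{eq:range}) give
\[
\frac{\TSP}{\LP}\geq1+\frac{r/2}{\LP}-\frac{9N}{\LP}\geq\rho(N)-\frac{9N}{n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:sym})]
If $r_\ell\geq3$, then $r_\ell\geq q$ because $r_\ell$ divides $n$. Proposition \ref{prop:upper} therefore gives the upper bound $\rho(q)\leq10/9$. All of the constructions take polynomial time. Proposition \ref{prop:lower} with $N=q$ gives the lower bound.

For equality, use the familiar six-city prism (see, e.g., Benoit and Boyd \cite{BB}), written on $\Z_6$ as
\[
c(3)=1,\qquad c(\pm2)=2,\qquad c(\pm1)=3.
\]
This is the shortest-path metric generated by the steps $3$ and $\pm2$. Corollary \ref{cor:LP} gives $\LP=3(1+2)=9$. Only three edges have cost $1$, so a tour of cost at most $9$ would consist of three steps $3$ and three steps $\pm2$. These have an odd sum and cannot close up in $\Z_6$. Hence $\TSP\geq10$.
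\end{proof}

\section{Conclusions}\label{sec:conc}

Theorems \ref{thm:asym} and \ref{thm:sym} settle the integrality gap of the subtour LP on metric circulant instances, and on metric instances over all finite abelian groups. The worst cases are generated by two steps, and the gap tends to $1$ as the smallest prime factor of $n$ grows. These results give no new bound for general metrics.

Theorem \ref{thm:LP} holds for every transitive group, but our tours use commutativity. Do the bounds $3/2$ and $10/9$ hold on all vertex-transitive metric instances? Our arguments do not give even the conjectured bound $4/3$ for the symmetric ones. It would also be interesting to remove the error terms and find the exact gaps for each $n$. Finally, Remark \ref{rem:inf} rules out a guarantee relative to the subtour LP for asymmetric circulant costs without the triangle inequality. Does that problem nevertheless have a constant-factor approximation algorithm?

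\end{document}
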